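\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathbf{A}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\Ai}{Ai}
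\DeclareMathOperator{\re}{Re}

\begin{document}

\title{KP bounds the transition probabilities of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Quastel and Remenik, the one point distributions of the KPZ fixed point solve the scalar Kadomtsev--Petviashvili (KP) equation, and the multipoint distributions come from a solution of matrix KP. We prove that all entries of this matrix solution are nonpositive. It follows that the scalar equation extends, as an inequality with an optimal constant, to the transition probabilities with arbitrary initial data and an arbitrary barrier. For two point distributions we also obtain an inequality in the opposite direction. The scalar equation itself holds only for one point or for a narrow wedge. As a further consequence, the transition probabilities are log-supermodular.
\end{abstract}

\maketitle
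\tableofcontents

\section{Scalar KP beyond one point}

The KPZ fixed point $\fh(t,x)$ \cite{MQR} is the Markov process which describes one dimensional random growth on large scales. In terms of the directed landscape $\mathcal L$, a continuous random field, it is given by \cite{DOV,NQR}
\[\fh(t,x)=\sup_{y\in\rr}\{\fh_0(y)+\mathcal L(y,0;x,t)\}.\]
We take this as the definition for any $\fh_0\colon\rr\to[-\infty,\infty)$. The law at time $t$ is determined by the probabilities of staying below a barrier $\fg\colon\rr\to(-\infty,\infty]$. Translating the barrier produces a function of three variables,
\begin{equation}\label{eq:F}
F(t,x,r)=\pp_{\fh_0}\big(\fh(t,x+y)\le\fg(y)+r\text{ for all }y\in\rr\big).
\end{equation}
Throughout the paper
\[k=\#\{y:\fh_0(y)>-\infty\},\qquad n=\#\{y:\fg(y)<\infty\},\qquad m=\min(k,n)\in\{1,2,\dots,\infty\}.\]
Thus $k=1$ is a narrow wedge. If $n<\infty$ we call $x_1<\dots<x_n$ the points where $\fg$ is finite and set $r_i=\fg(x_i)$. Then $F$ is an $n$ point distribution function. In this case we absorb $x,r$ into the $x_i,r_i$, so that $\p_x=\sum_i\p_{x_i}$ and $\p_r=\sum_i\p_{r_i}$.

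Let $\UC$ be the space of upper semicontinuous functions $\fh_0\not\equiv-\infty$ satisfying $\fh_0(y)\le C(1+|y|)$ for some $C$. For $\fh_0\in\UC$ and $n<\infty$, Quastel and Remenik \cite[Thm.~1.1]{QR} proved that $\p_r\log F=\tr Q$, where $Q$ is an $n\times n$ matrix which, together with $q=\p_rQ$, satisfies the matrix KP equation
\begin{equation}\label{eq:matKP}
\p_tq+\tfrac12\p_rq^2+\tfrac1{12}\p_r^3q+\tfrac14\p_x^2Q+\tfrac12[q,\p_xQ]=0.
\end{equation}
For $n=1$ this is the scalar KP-II equation for $\phi=\p_r^2\log F$, whose integrated form is
\begin{equation}\label{eq:KP}
\sL\log F+\tfrac12\phi^2=0,\qquad \sL=\p_t\p_r+\tfrac1{12}\p_r^4+\tfrac14\p_x^2 .
\end{equation}
By time reversal, \eqref{eq:KP} also holds for $k=1$ \cite[Sec.~2.3]{QR}. When $m\ge2$, the equation \eqref{eq:matKP} involves all the entries of $Q$, while $F$ only sees the trace.

Since then, matrix KP has been found for the determinants in the multi-time narrow wedge formulas \cite{BPS}, and discrete analogs have been obtained for many solvable models \cite{Rod25,Rod26}. For $n=1$, Quastel and Rodriguez \cite{QRo} have shown that KP characterizes $F$, and that $\p_r\phi\ge0$, for initial data bounded above. Here we ask what remains of the scalar equation \eqref{eq:KP} for a general transition probability \eqref{eq:F}.

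\subsection{Main results}

\begin{thm}\label{thm:main}
For arbitrary $\fh_0$ and $\fg$,
\begin{equation}\label{eq:sub}
\sL\log F+\tfrac1{2m}\phi^2\le0
\end{equation}
in the sense of distributions, on any open set where $\log F$ is locally integrable. Here $\phi\in L^2_{\rm loc}$ if $m<\infty$, and the second term is absent if $m=\infty$. For no finite $m$ can the constant $\frac1{2m}$ be increased.

Suppose now that $\fh_0\in\UC$ and $n<\infty$, so that $F$ is positive and real analytic. If $m\le2$ then also
\begin{equation}\label{eq:super}
\sL\log F+\tfrac12\phi^2\ge0 .
\end{equation}
If $m\ge2$, then \eqref{eq:KP} fails for Lebesgue almost every $(t,x_1,\dots,x_n,r_1,\dots,r_n)$.
\end{thm}

For $m=1$ the two inequalities combine to give \eqref{eq:KP}. The last assertion says that the two scalar cases found in \cite{QR} are the only ones in $\UC$. Thm.~\ref{thm:main} will be deduced from \eqref{eq:matKP} and the following property of the solutions which arise from random growth.

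\begin{thm}\label{thm:sign}
Let $\fh_0\in\UC$ and $n<\infty$. Then for all $i,j$,
\[q_{ij}\le0\qquad\text{and}\qquad q_{1j}\,q_{in}\ge q_{1n}\,q_{ij},\]
and $Q_{ij}\le0\le Q_{ji}$ if $i<j$.
\end{thm}

The proof also gives a correlation inequality. Write $F(\fh_0,\fg)$ for \eqref{eq:F} at a fixed $(t,x,r)$.

\begin{cor}\label{cor:mtp}
For arbitrary $\fh_0,\fh_0',\fg,\fg'$,
\[F(\fh_0\vee\fh_0',\fg\vee\fg')\,F(\fh_0\wedge\fh_0',\fg\wedge\fg')\ge F(\fh_0,\fg)\,F(\fh_0',\fg').\]
\end{cor}

\begin{rem}\label{rem:main}
\leavevmode
\begin{enumerate}[label=\arabic*.,itemsep=2pt]
\item The inequality \eqref{eq:sub} requires no growth or regularity of $\fh_0$, and it allows a continuum of constraints. In particular, the logarithm of every transition probability is a subsolution of the same linear equation, $\sL\log F\le0$.

\item For a narrow wedge, inequalities of the type of Cor.~\ref{cor:mtp} are familiar from the monotonicity of the Airy line ensemble \cite{CH}. We do not use a line ensemble. The signs come from Warren's formula for reflected Brownian motions \cite{War}, in the scaling of \cite{NQR}.

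\item We expect \eqref{eq:super} to hold for every $m$, but \emph{we have not proved it for $m\ge3$}. Its left hand side is the sum of the principal $2\times2$ minors of $q$, and Thm.~\ref{thm:sign} controls only one of them. Rem.~\ref{rem:stop} shows where the method stops.
\end{enumerate}
\end{rem}

\subsection{The kernel}\label{sec:kernel}

We recall what we need from \cite{MQR} and \cite[Secs.~1.1 and 4]{QR}. Let $\fh_0\in\UC$ and $n<\infty$. Let $p_x$ be the centered Gaussian density of variance $2x$, and
\begin{equation}\label{eq:A}
A(y,u)=\frac1{2\pi\I}\int_{\omega+\I\rr}e^{tw^3/3+yw^2-uw}\,dw,\qquad t\omega+y>0 .
\end{equation}
Then $F=\det(I-K)>0$, where $K$ acts on $L^2(\rr_+)^n$ with kernel
\[K_{ij}(u,v)=-G_{ij}(u,v)+J_{ij}(u+r_i,v+r_j),\qquad G_{ij}(u,v)=\uno{i<j}\,p_{x_j-x_i}(u+r_i-v-r_j).\]
The operator $G$ is nilpotent and $J$ is trace class; the determinant is that of $I-(I+G)^{-1}J$. To write down $J_{ij}$ we place the origin at $\bar x=\frac12(x_i+x_j)$ and put $y=\frac12(x_j-x_i)$. Let $B$ be a Brownian motion of variance $2s$ started at $z$, and $\tau_\pm=\inf\{s\ge0:B(s)\le\fh_0(\bar x\pm s)\}$. With $A^0(u,z)=A(y,u-z)$ and $A^\pm(u,z)=\ee_z[A(y-\tau_\pm,u-B(\tau_\pm))\uno{\tau_\pm<\infty}]$,
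\begin{equation}\label{eq:J}
J_{ij}(u,v)=\int_\rr dz\,\big[A^-(u,z)A^0(v,z)+A^0(u,z)A^+(v,z)-A^-(u,z)A^+(v,z)\big].
\end{equation}
As an operator between half-lines, $J_{ij}$ is continuous in trace norm under local Hausdorff convergence of the hypographs of initial data having a common linear bound \cite[Sec.~4 and Appendices]{MQR}. With $R=(I-K)^{-1}$ and $K'=\p_rK$,
\begin{equation}\label{eq:Qq}
Q=(RK)(0,0),\qquad q=(RK'R)(0,0),
\end{equation}
and these are real analytic on $\{t>0,\ x_1<\dots<x_n,\ r_i\in\rr\}$.

We will measure kernels in the submultiplicative norm
\[\|K\|_*=\|K\|_{\rm op}+\|K(0,\cdot)\|_2+\|K(\cdot,0)\|_2+|K(0,0)|.\]
Since $R=I+RK$ and $RK=K+K^2+KRK$, the resolvent identity gives the following stability property.
\begin{itemize}
\item[(S)] If $K$ and $K'$ are changed by at most $\ep\le\min(1,\frac12\|R\|_{\rm op}^{-1})$ in $\|\cdot\|_*$, then the expressions \eqref{eq:Qq} change by at most $\ep$ times a fixed polynomial in $\|R\|_{\rm op}$, $\|K\|_*$ and $\|K'\|_*$.
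\end{itemize}

\smallskip
\noindent{\bf Outline.}\enspace Sec.~\ref{sec:ex} gives examples. Sec.~\ref{sec:pos} contains the main step, a factorization of $-q$ into two nonnegative matrices when $k<\infty$. The theorems are derived in Sec.~\ref{sec:der}, using bounds on $J$ from Appx.~\ref{sec:app}.

\section{Examples}\label{sec:ex}

\begin{ex}{\bf (Airy$_1$ two point function)}\enspace
Take $\fh_0\equiv0$, $\cD=\p_{r_1}+\p_{r_2}$ and
\[\Psi(y,r_1,r_2)=\cD\log\pp(\fh(1,0)\le r_1,\ \fh(1,y)\le r_2).\]
Here $F$ depends only on $t^{-2/3}(x_2-x_1)$ and the $t^{-1/3}r_i$, so Thm.~\ref{thm:main} reads
\[\tfrac14(\cD\Psi)^2\le\tfrac13\big(1+r_1\p_{r_1}+r_2\p_{r_2}+2y\p_y\big)\Psi-\tfrac1{12}\cD^3\Psi\le\tfrac12(\cD\Psi)^2 .\]
Two independent Tracy--Widom GOE variables would give equality on the left, and two identical ones would give equality on the right.
\end{ex}

\begin{ex}{\bf (Conditioning on a barrier)}\enspace
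Taking $\fh_0'=\fh_0$ in Cor.~\ref{cor:mtp} shows that the events $\{\fh(t,\cdot)\le\fg_1\}$ and $\{\fh(t,\cdot)\le\fg_2\}$ remain positively correlated after conditioning on $\{\fh(t,\cdot)\le\fg_3\}$. Taking $\fh_0\le\fh_0'$ and $\fg'\le\fg$ shows that $\pp_{\fh_0}(\fh(t,\cdot)\le\fg'\,|\,\fh(t,\cdot)\le\fg)$ is nonincreasing in $\fh_0$.
\end{ex}

\section{Positivity for finitely many narrow wedges}\label{sec:pos}

In this section $k,n<\infty$. The initial data equals $b_\alpha$ at $a_\alpha$, where $a_1<\dots<a_k$, and $-\infty$ elsewhere.

\subsection{Factorization of $q$}

For $u,v\ge0$ let
\begin{gather*}
\fA_{i\alpha}(u,v)=A(a_\alpha-x_i,r_i-b_\alpha+u+v),\qquad \fB_{\alpha i}(u,v)=A(x_i-a_\alpha,r_i-b_\alpha+u+v),\\
H_{\alpha\beta}(u,v)=\uno{\alpha<\beta}\,p_{a_\beta-a_\alpha}(u-b_\alpha-v+b_\beta).
\end{gather*}
The inclusion-exclusion formula of \cite[Appx.~A.1]{QR} says that $K=-G+\fA(I+H)^{-1}\fB$. So $I-K$ is a Schur complement of $I-\cK$, where $\cK$ is the operator on $L^2(\rr_+)^{n+k}$ below. Hence $I-\cK$ is invertible, and we can define an $n\times k$ matrix $\psi$ and a $k\times n$ matrix $\varphi$ by
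\begin{equation}\label{eq:cK}
\cK=\begin{pmatrix}-G&\fA\\ \fB&-H\end{pmatrix},\qquad
\cQ=\big((I-\cK)^{-1}\cK\big)(0,0)=\begin{pmatrix}Q&\psi\\ \varphi&\widehat Q\end{pmatrix}.
\end{equation}
Put $\rho=(r_1,\dots,r_n,-b_1,\dots,-b_k)$. The entry $\cK_{cd}(u,v)$ depends on $u,v,\rho$ only through $u+\rho_c$ and $v+\rho_d$. Increasing $\rho_c$ by $\ep$ therefore amounts to removing $[0,\ep]$ from the $c$-th half-line. The usual formulas for the variation of a determinant and a resolvent with respect to an endpoint (as in \cite{TW}) give
\begin{equation}\label{eq:end}
\p_{\rho_c}\log F=\cQ_{cc},\qquad \p_{\rho_c}\cQ_{de}=-\cQ_{dc}\cQ_{ce}\quad(c\ne d,e).
\end{equation}
Adding one constant to all the $r_i$ and $b_\alpha$ does not change $\cK$. Thus $\p_r=-\sum_\alpha\p_{b_\alpha}$ on $\cQ$, and
\begin{equation}\label{eq:fact}
q=-\psi\varphi .
\end{equation}
A factorization of this kind also appears in \cite{BPS}. We will prove that the factors have signs.

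\begin{prop}\label{prop:pos}
Let $i<j$ and $\alpha<\beta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All entries of $\varphi$ and $\psi$ are nonnegative.
\item $\varphi_{\alpha i}\varphi_{\beta j}\ge\varphi_{\alpha j}\varphi_{\beta i}$ if $\alpha=1$ or $j=n$, and $\psi_{i\alpha}\psi_{j\beta}\ge\psi_{i\beta}\psi_{j\alpha}$ if $\beta=k$ or $i=1$.
\item $Q_{ij}\le0$.
\end{enumerate}
\end{prop}

For $n=k=1$, part (a) says that the Hastings--McLeod solution of Painlev\'e II does not change sign. The reflection $x_i\mapsto-x_i$, $a_\alpha\mapsto-a_\alpha$ transposes $\cK$ and reverses the order of both sets of indices. So it suffices to treat $\varphi$ and $Q$. We will obtain their entries as limits of ratios of finite determinants.

\subsection{Determinants of Warren type}

Let $\gamma$ be the centered Gaussian density of variance $T$. Write $\gamma^{(l)}$ for its $l$-th derivative if $l\ge0$, and for its $|l|$-fold integral from $-\infty$ if $l<0$.

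\begin{lem}\label{lem:warren}
Let $y_1\le\dots\le y_d$ and $z_1\le\dots\le z_d$. Then
\[D(\mu,\nu)=\det\big[\gamma^{(s-s'-\mu_s-\nu_{s'})}(y_s-z_{s'})\big]_{s,s'=1}^d\ge0\]
for integer vectors $\mu,\nu$ in either of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu_1\ge\dots\ge\mu_d\ge0$ and $0\le\nu_1\le\dots\le\nu_d$;
\item $\nu=0$ and $\mu_s=1+\uno{l<s\le l'}$, with $1\le l\le l'\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Prop.~8]{War}, $D(0,0)$ is the transition density from $z$ to $y$ of $d$ Brownian motions, each reflected upwards off the previous one. So it is nonnegative. The other cases follow by successive integration, as in \cite{Sas,War}.

(i) Suppose $\mu\neq0$ and let $l$ be the last index with $\mu_l=\mu_1$. Let $\mu'$ be $\mu$ with its first $l$ entries decreased by one. In $D(\mu',\nu)$ replace $y_1,\dots,y_l$ by variables $y'_1\le\dots\le y'_l$ with $y_s'\le y_s$, and integrate $y'_l,\dots,y'_1$ in this order. The integral over $y_s'\in[y'_{s-1},y_s]$ turns row $s$ into its antiderivative at $y_s$ minus its antiderivative at $y'_{s-1}$. The latter equals row $s-1$, and for $s=1$ it vanishes, since $y_0'=-\infty$. So the result is $D(\mu,\nu)$.

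Similarly, suppose $\nu\ne0$ and let $l$ be the first index with $\nu_l=\nu_d$. Decrease $\nu_l,\dots,\nu_d$ by one, and integrate over $z'_s\in[z_s,z'_{s+1}]$ for $s=l,\dots,d$ in this order, with $z'_{d+1}=\infty$. The boundary term at $z'_{s+1}$ is a multiple of column $s+1$, or zero, and again we get $D(\mu,\nu)$. In both integrals the points stay ordered, so (i) follows by induction.

(ii) In the same way, $D(\mu,0)$ is the integral of $D((1,\dots,1),0)$ over $y_l\le y'_{l+1}\le\dots\le y'_{l'}$ with $y'_s\le y_s$.
\end{proof}

Now let $\lambda$ be large, and set $T=t\lambda$,
\begin{align*}
N_i&=\lfloor t\lambda^3+2\lambda^2(x_i-a_1)\rfloor,& Y_i&=N_i/\lambda+T\lambda+r_i,\\
M_\alpha&=1+\lfloor2\lambda^2(a_\alpha-a_1)\rfloor,& Z_\alpha&=(M_\alpha-1)/\lambda+b_\alpha .
\end{align*}
Then $1=M_1<\dots<M_k<N_1<\dots<N_n=:N$, and the $Y_i$ and $Z_\alpha$ are strictly increasing. With $N_0=0$ and $M_{k+1}=N+1$, let $y_s=Y_i$ for $N_{i-1}<s\le N_i$ and $z_s=Z_\alpha$ for $M_\alpha\le s<M_{\alpha+1}$. Define
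\[W=\big[\gamma^{(s-s'-1)}(y_s-z_{s'})\big]_{s,s'=1}^N .\]

\begin{lem}\label{lem:minors}
The determinant of $W$ and all its minors of size $N-1$ are nonnegative. So are the minors of size $N-2$ which omit the last row or the first column.
\end{lem}

\begin{proof}
Say that row $s$ and column $s'$ of the minor are row $s+d_s$ and column $s'+d'_{s'}$ of $W$. The sequences $d,d'$ are nondecreasing, and in all the listed cases $\max_sd_s\le1+d_1'$. So Lem.~\ref{lem:warren}(i) applies with $\mu_s=1+d_1'-d_s$ and $\nu_{s'}=d'_{s'}-d_1'$.
\end{proof}

\begin{rem}\label{rem:stop}
Warren's positivity does not extend to all minors of size $N-2$. Already the $3\times3$ matrix of the same form has the entry $W_{31}=\gamma'(y_3-z_1)$, which takes both signs.
\end{rem}

\subsection{An integral equation for $W^{-1}$}

Fix $j$ and $\theta\in\rr$, and suppose that $c\in\rr^N$ satisfies
\begin{equation}\label{eq:Wc}
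(Wc)_s=\theta\,\uno{s=N_j}.
\end{equation}
We turn this linear system into an equation resembling \eqref{eq:cK}. Write $\pi_d(y)=y^{d-1}/(d-1)!$ and
\[\sigma(y)=\sum_sc_s\pi_s(y-z_s)\uno{y>z_s},\qquad \Pi(y)=\sum_sc_s\pi_s(y-z_s),\qquad f=\gamma*\sigma,\qquad E=f-\gamma*\Pi .\]
Then $(Wc)_s=f^{(s-1)}(y_s)$, and $E$ and its derivatives have Gaussian decay at $+\infty$. Let
\[\xi_\alpha(y)=\sum_{M_\alpha\le s<M_{\alpha+1}}c_s\,\pi_{s-M_\alpha+1}(y-Z_\alpha)\]
be the $(M_\alpha-1)$-th derivative of the $\alpha$-th block of terms of $\Pi$. Note that $\xi_\alpha(Z_\alpha)=c_{M_\alpha}$. The same derivative of the $\alpha$-th block of $\sigma-\Pi$ is $-\xi_\alpha\uno{y<Z_\alpha}$. Therefore, with $d_{i\alpha}=N_i-M_\alpha+1$,
\begin{equation}\label{eq:1}
E^{(N_i)}(y)=-\sum_\alpha\int_{-\infty}^{Z_\alpha}\gamma^{(d_{i\alpha})}(y-y')\xi_\alpha(y')\,dy' .
\end{equation}
By Taylor's formula, for $y\le Z_\alpha$,
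\begin{equation}\label{eq:2}
\Pi^{(M_\alpha-1)}(y)=\xi_\alpha(y)-\sum_{\beta>\alpha}\int_y^{Z_\beta}\pi_{M_\beta-M_\alpha}(y-y')\xi_\beta(y')\,dy' .
\end{equation}

Next define signed measures $\eta_i$ on $[Y_i,\infty)$, successively for $i=n,\dots,1$, by
\begin{equation}\label{eq:3}
\eta_i(y)=\theta\,\uno{i=j}\,\delta_{Y_j}(y)+E^{(N_i)}(y)+\sum_{l>i}\int_{y'>y}\pi_{N_l-N_i}(y-y')\,\eta_l(dy').
\end{equation}
Apart from the atom they have continuous densities with Gaussian decay. Consider
\[P_i(y)=\sum_{l\ge i}\int\pi_{N_l}(y-y')\,\eta_l(dy'),\qquad w_i(y)=\sum_{l\ge i}\int_{y'>y}\pi_{N_l}(y-y')\,\eta_l(dy').\]
We claim that $P_1=\gamma*\Pi$. By \eqref{eq:3}, $(w_i+E)^{(N_i)}=0$ on $(Y_i,\infty)$. Both functions decay, so $w_i=-E$ there. On $(-\infty,Y_i)$ we have $w_i=P_i$. The derivatives of $w_i$ of order less than $N_i$ are continuous at $Y_i$, except that $w_j^{(N_j-1)}$ jumps by $-\theta$. Also, $P_1-P_i$ has degree less than $N_{i-1}$. So for $N_{i-1}<s\le N_i$,
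\[P_1^{(s-1)}(Y_i)=P_i^{(s-1)}(Y_i)=\theta\,\uno{s=N_j}-E^{(s-1)}(Y_i)=(\gamma*\Pi)^{(s-1)}(Y_i),\]
where the last step is \eqref{eq:Wc}. These $N$ conditions form a triangular system for a polynomial of degree less than $N$, which proves the claim.

The Hermite polynomial $\tilde\pi_d(y)=\frac1{2\pi\I}\oint z^{-d}e^{zy-Tz^2/2}dz$ has parity $(-1)^{d-1}$ and satisfies $\gamma*\tilde\pi_d=\pi_d$. So the claim gives
\begin{equation}\label{eq:4}
\Pi^{(M_\alpha-1)}(y)=\sum_i\int\tilde\pi_{d_{i\alpha}}(y-y')\,\eta_i(dy').
\end{equation}
For $i<j$ it also gives
\begin{equation}\label{eq:5}
\eta_i(Y_i)=E^{(N_i)}(Y_i)+P_1^{(N_i)}(Y_i)=f^{(N_i)}(Y_i).
\end{equation}

Finally, substitute
\[\eta_i(y)=(-\lambda)^{N_i}e^{T\lambda^2/2-\lambda y}\,\hat\eta_i(y-Y_i),\qquad \xi_\alpha(y)=-(-\lambda)^{M_\alpha-1}e^{-\lambda y}\,\hat\xi_\alpha(Z_\alpha-y),\]
and $\theta=(-\lambda)^{N_j}e^{T\lambda^2/2-\lambda Y_j}\hat\theta$. Let $\delta^{(j)}$ be the unit mass at the origin of the $j$-th half-line. Then \eqref{eq:1}--\eqref{eq:4} say that $\zeta=(\hat\eta,\hat\xi)$ solves
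\begin{equation}\label{eq:zeta}
\zeta=\hat\theta\,\delta^{(j)}+\cK^\lambda\zeta,\qquad\cK^\lambda=\begin{pmatrix}-G^\lambda&\fA^\lambda\\ \fB^\lambda&-H^\lambda\end{pmatrix},
\end{equation}
with $\zeta-\hat\theta\delta^{(j)}\in L^2(\rr_+)^{n+k}$. Here, in terms of the Gamma density $\Gamma_d(y)=\lambda^d\pi_d(y)e^{-\lambda y}\uno{y>0}$,
\begin{gather*}
G^\lambda_{il}(u,v)=\uno{i<l}\,\Gamma_{N_l-N_i}(Y_l-Y_i+v-u),\qquad H^\lambda_{\alpha\beta}(u,v)=\uno{\alpha<\beta}\,\Gamma_{M_\beta-M_\alpha}(Z_\beta-Z_\alpha+u-v),\\
\fA^\lambda_{i\alpha}(u,v)=\frac1{2\pi\I}\int_{\I\rr}e^{\Phi(z)-\Phi(\lambda)}dz,\qquad
\fB^\lambda_{\alpha i}(u,v)=\frac1{2\pi\I}\oint e^{\Phi(\lambda)-\Phi(z)}dz,
\end{gather*}
where $\Phi(z)=d_{i\alpha}\log z+Tz^2/2-Xz$ and $X=Y_i-Z_\alpha+u+v$.

\subsection{Proof of Prop.~\ref{prop:pos}}

We first show that $\|\cK^\lambda-\cK\|_*\to0$ as $\lambda\to\infty$. The density $\Gamma_d$ has mean $d/\lambda$ and variance $d/\lambda^2$. By the local central limit theorem, the convolution kernels defining $G^\lambda,H^\lambda$ converge to those of $G,H$ uniformly and in $L^1$, which suffices for these blocks.

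For the other blocks, $d_{i\alpha}=t\lambda^3+2\lambda^2(x_i-a_\alpha)+O(1)$ and $X=d_{i\alpha}/\lambda+T\lambda+r_i-b_\alpha+u+v$. Hence, locally uniformly in $w$,
\[\Phi(\lambda+w)-\Phi(\lambda)\longrightarrow \tfrac t3w^3+(a_\alpha-x_i)w^2-(r_i-b_\alpha+u+v)w,\]
with an error which does not depend on $u,v$. Fix $\kappa>0$ with $t\kappa>|x_i-a_\alpha|$ for all $i,\alpha$. For $\fA^\lambda$ use the line $z=\lambda+\kappa+\I s$, on which
\[\re\big(\Phi(z)-\Phi(\lambda+\kappa)\big)\le\tfrac12\big(d_{i\alpha}(\lambda+\kappa)^{-2}-T\big)s^2=-(t\kappa+a_\alpha-x_i+o(1))s^2 .\]
For $\fB^\lambda$ use the circle $z=(\lambda-\kappa)e^{\I s/\lambda}$, $|s|\le\pi\lambda$, on which
\[\re\big(\Phi(\lambda-\kappa)-\Phi(z)\big)\le-(\lambda-\kappa)\big(1-\cos\tfrac s\lambda\big)\big(X-2T(\lambda-\kappa)\big).\]
As $X-2T(\lambda-\kappa)\ge2\lambda(t\kappa+x_i-a_\alpha)-O(1)$, this too is at most a negative multiple of $s^2$. By dominated convergence, $\fA^\lambda\to\fA$ and (after $w\mapsto-w$) $\fB^\lambda\to\fB$ pointwise, with the uniform bound $Ce^{-\kappa(u+v)}$. This proves the convergence.

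For large $\lambda$, then, $I-\cK^\lambda$ is invertible. Define $\varphi^\lambda$ and $Q^\lambda$ from $\cK^\lambda$ as in \eqref{eq:cK}; by (S) they converge to $\varphi$ and $Q$. If $Wc=0$, then \eqref{eq:zeta} with $\hat\theta=0$ gives $\xi_\alpha=0$ for all $\alpha$, so $c=0$. Thus $\det W>0$, by Lem.~\ref{lem:minors}.

Now solve \eqref{eq:Wc} with $\hat\theta=1$. By \eqref{eq:zeta}, $\zeta-\delta^{(j)}=(I-\cK^\lambda)^{-1}\cK^\lambda\delta^{(j)}$, so $\varphi^\lambda_{\alpha j}=\hat\xi_\alpha(0)$. Since $\xi_\alpha(Z_\alpha)=c_{M_\alpha}$,
\[\varphi^\lambda_{\alpha j}=\big(\lambda^{1-M_\alpha}e^{\lambda Z_\alpha}\big)\,(-1)^{M_\alpha+N_j}(W^{-1})_{M_\alpha N_j}\,\big(\lambda^{N_j}e^{T\lambda^2/2-\lambda Y_j}\big).\]
By Jacobi's identity, each minor of $\varphi^\lambda$ is a positive multiple of the minor of $W$ which omits the corresponding rows $N_j$ and columns $M_\alpha$. As $M_1=1$ and $N_n=N$, Lem.~\ref{lem:minors} gives (a) and (b) for $\varphi^\lambda$, and hence for $\varphi$.

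For (c), let $i<j$. By \eqref{eq:5}, $Q^\lambda_{ij}=\hat\eta_i(0)$ is a positive multiple of $(-1)^{N_i}f^{(N_i)}(Y_i)$. By Cramer's rule $f^{(N_i)}(Y_i)=\theta\det\widetilde W/\det W$, where $\widetilde W$ is $W$ with row $N_j$ replaced by $(\gamma^{(N_i-s')}(Y_i-z_{s'}))_{s'}$. Moving this row to position $N_i+1$ costs the sign $(-1)^{N_j-N_i-1}$ and produces the determinant of Lem.~\ref{lem:warren}(ii), with $l=N_i+1$ and $l'=N_j$. Since $\theta$ has sign $(-1)^{N_j}$, we get $Q^\lambda_{ij}\le0$.\qed

\section{Derivation of the inequalities}\label{sec:der}

Given $\fh_0$, choose increasing finite sets such that the points of the graph of $\fh_0$ above their union are dense in the finite part of the graph. Let $\fh_0^\ell$ equal $\fh_0$ on the $\ell$-th set and $-\infty$ elsewhere. Define $\fg^\ell$ likewise, with the value $+\infty$. By the continuity of $\mathcal L$,
\begin{equation}\label{eq:approx}
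F_\ell:=F(\fh_0^\ell,\fg^\ell)\searrow F(\fh_0,\fg)\qquad\text{for every }(t,x,r).
\end{equation}

\subsection{Proofs of Thm.~\ref{thm:sign} and Cor.~\ref{cor:mtp}}

Suppose first that $k<\infty$. By \eqref{eq:fact} and Prop.~\ref{prop:pos}, $q_{ij}\le0$ for all $i,j$, and $Q_{ij}\le0$ for $i<j$. By the Cauchy--Binet formula and Prop.~\ref{prop:pos}(b),
\[q_{1j}q_{in}-q_{1n}q_{ij}=\sum_{\alpha<\beta}(\psi_{1\alpha}\psi_{i\beta}-\psi_{1\beta}\psi_{i\alpha})(\varphi_{\alpha j}\varphi_{\beta n}-\varphi_{\alpha n}\varphi_{\beta j})\ge0.\]

For general $\fh_0\in\UC$, the kernels $J^\ell$ of $\fh_0^\ell$ converge to $J$ in trace norm, hence in $L^2$. The bound \eqref{eq:Ja} below holds uniformly in $\ell$. By Arzel\`a--Ascoli and dominated convergence, $K$ and $K'$ then converge in $\|\cdot\|_*$. By (S), the inequalities pass to the limit.

The same bound shows that $K\to-G$ and $K'\to0$ as $r\to\infty$. Therefore
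\begin{equation}\label{eq:infty}
q\longrightarrow0,\qquad Q_{ji}\longrightarrow0\quad(i<j),
\end{equation}
locally uniformly in $(t,x)$. Since $\p_rQ_{ji}\le0$, we obtain $Q_{ji}\ge0$. This proves Thm.~\ref{thm:sign}.

For the corollary, let $k,n<\infty$. By \eqref{eq:end},
\[\p_{r_i}\p_{b_\alpha}\log F=\psi_{i\alpha}\varphi_{\alpha i}\ge0,\qquad \p_{r_i}\p_{r_j}\log F=-Q_{ij}Q_{ji}\ge0\quad(i\neq j).\]
Exchanging $(x_i,r_i)$ with $(a_\alpha,-b_\alpha)$ swaps the blocks of $\cK$ and preserves $F$. So also $\p_{b_\alpha}\p_{b_\beta}\log F\ge0$ for $\alpha\ne\beta$. Thus $\log F$ is supermodular in $(r_1,\dots,r_n,b_1,\dots,b_k)$, which is the claim for finite-valued functions on common finite sets. Infinite values are obtained as limits. The general case follows from \eqref{eq:approx}, with finite sets chosen to serve all the functions involved.\qed

\subsection{Small times}

Fix $\fh_0\in\UC$ and $x_1<\dots<x_n$. Let $\phi_i(r_i)=\p_{r_i}^2\log\pp_{\fh_0}(\fh(t,x_i)\le r_i)$, which is nonpositive by Thm.~\ref{thm:sign}. Below, $c,C>0$ denote constants independent of $t$.

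\begin{lem}\label{lem:small}
Let $r_i=r_i(t)$ be bounded below, and suppose that each $\|(I-K_{ii})^{-1}\|_{\rm op}$ stays bounded as $t\to0$. Then
\[\tr q=\sum_i\phi_i(r_i)+O(e^{-c/t^2}),\qquad \tr q^2=\sum_i\phi_i(r_i)^2+O(e^{-c/t^2}).\]
\end{lem}

\begin{proof}
Let $K_0$ be the block upper triangular part of $K$. By \eqref{eq:Ja}, $\|K_0\|_*$ and $\|K_0'\|_*$ are at most $e^{C/t}$. By triangularity and the hypothesis, so is $\|(I-K_0)^{-1}\|_{\rm op}$. The matrix $q_0$ built from $K_0$ by \eqref{eq:Qq} is upper triangular, with diagonal entries $\phi_i(r_i)$ and all entries bounded by $e^{C/t}$. By \eqref{eq:Ja} again, $K-K_0$ and $K'-K'_0$ have norm $O(e^{-c/t^2})$. So (S) gives $q=q_0+O(e^{-c/t^2})$, with a smaller $c$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}

Let $\fh_0\in\UC$ and $n<\infty$. The trace of \eqref{eq:matKP} says that $\sL\log F+\frac12\tr q^2$ does not depend on $r$. As $r\to\infty$, both $\log F$ and $q$ tend to zero locally uniformly, by Dini's theorem and \eqref{eq:infty}. So the expression tends to zero as a distribution, and
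\begin{equation}\label{eq:trace}
\sL\log F=-\tfrac12\tr q^2,\qquad \phi=\tr q .
\end{equation}

\emph{The inequality \eqref{eq:sub}.} A $d\times d$ matrix $P$ with nonnegative entries satisfies
\[\tr P^2\ge\sum_iP_{ii}^2\ge\tfrac1d(\tr P)^2.\]
If $k,n<\infty$, apply this to the smaller of $\psi\varphi$ and $\varphi\psi$. With \eqref{eq:fact} and \eqref{eq:trace} it gives \eqref{eq:sub}.

In general use \eqref{eq:approx}. By monotone convergence, $\log F_\ell\to\log F$ in $L^1_{\rm loc}$ on the given open set. For a test function $\chi\ge0$ supported there,
\[\frac1{2m}\int\chi\,(\p_r^2\log F_\ell)^2\le-\int(\sL\chi)\log F_\ell\longrightarrow-\int(\sL\chi)\log F .\]
This settles $m=\infty$. If $m<\infty$, it shows that $\p_r^2\log F_\ell$ is bounded in $L^2_{\rm loc}$, so it converges weakly there to $\phi$. Then \eqref{eq:sub} follows by lower semicontinuity.

\emph{Optimality.} Take $\fh_0\equiv0$, $n=m$ and $r_i=t^{1/3}s$. By scaling and translation invariance, all the $K_{ii}$ are unitarily equivalent to one operator independent of $t$, and $\phi_i(r_i)=t^{-2/3}\phi_*$, where we can choose $s$ so that $\phi_*\ne0$. Lem.~\ref{lem:small} gives $\tr q^2/(\tr q)^2\to1/m$ as $t\to0$.

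\emph{The inequality \eqref{eq:super}.} By \eqref{eq:trace}, its left hand side is
\[\Delta=\tfrac12\big((\tr q)^2-\tr q^2\big).\]
This vanishes if $m=1$, since $q$ then has rank at most one. If $n=2$, then $\Delta=\det q\ge0$ by Thm.~\ref{thm:sign}. If $k=2$, then $\Delta=\det(\varphi\psi)$, which is nonnegative by Cauchy--Binet and Prop.~\ref{prop:pos}(b).

\emph{Failure of \eqref{eq:KP}.} Let $m\ge2$. As $\Delta$ is real analytic on a connected domain, it is enough to find one point where $\Delta\ne0$. Choose the $x_i$ so that $\fh_0$ is finite at two of them, and take $\bar r$ from Lem.~\ref{lem:J}. For small $t$ and $r_i\ge\bar r$, \eqref{eq:Jb} gives $\|K_{ii}\|_{\rm op}\le\frac12$ and $|\phi_i(r_i)|\le Ce^{-r_i}$.

If $\fh_0(x_i)$ is finite, then $\fh(t,x_i)\ge\fh_0(x_i)+\mathcal L(x_i,0;x_i,t)$, and the last term is $t^{1/3}$ times a Tracy--Widom GUE variable. The upper tail of that distribution gives
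\[e^{-C/\sqrt t}\le-\log\pp_{\fh_0}(\fh(t,x_i)\le\bar r)=\int_{\bar r}^\infty(s-\bar r)|\phi_i(s)|\,ds\le C\sup_{s\ge\bar r}|\phi_i(s)|^{1/2}.\]
For these two indices we can therefore choose $r_i\ge\bar r$ with $|\phi_i(r_i)|\ge e^{-C/\sqrt t}$. Put $r_i=\bar r$ for the others. By Lem.~\ref{lem:small}, for small $t$,
\[\Delta=\sum_{i<j}\phi_i(r_i)\phi_j(r_j)+O(e^{-c/t^2})\ge e^{-C/\sqrt t}-O(e^{-c/t^2})>0.\]
This completes the proof.\qed

\appendix

\section{Bounds on the kernel}\label{sec:app}

\begin{lem}\label{lem:J}
Suppose $\fh_0(\bar x\pm s)\le c_0+c_1s$ for $s\ge0$ and all the midpoints $\bar x=\frac12(x_i+x_j)$, where $c_1\ge0$. Fix $l,l'\ge0$, $t_0>0$ and $r_0\in\rr$. For $t\le t_0$ and $u,v\ge r_0$,
\begin{equation}\label{eq:Ja}
|\p_u^l\p_v^{l'}J_{ij}(u,v)|\le\exp\Big(\frac Ct-\frac{(x_i-x_j)_+^3}{3t^2}-u-v\Big).
\end{equation}
For $t\le1$ and $u,v\ge\bar r:=c_0+1$,
\begin{equation}\label{eq:Jb}
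|\p_u^l\p_v^{l'}J_{ii}(u,v)|\le Ct^{-C}\exp\big(-t^{-1/3}(u+v-2c_0)\big).
\end{equation}
The constant $C$ is locally uniform in the $x_i$, and depends on $\fh_0$ only through $c_0,c_1$.
\end{lem}

\begin{proof}
For $\kappa\ge1$ and $y_-=\max(-y,0)$, put
\[\omega(y)=\kappa+2y_-/t,\qquad \vartheta(y)=\tfrac13t\kappa^3+|y|\kappa^2-\tfrac43y_-^3/t^2.\]
At $w=\omega(y)+\I s$, the integrand of \eqref{eq:A} has modulus $\exp(\vartheta(y)-\omega(y)u-(t\kappa+|y|)s^2)$. Hence
\[|\p_u^lA(y,u)|\le C(\omega(y)+1/t)^{l+1}e^{\vartheta(y)-\omega(y)u}.\]
Now let $y=\frac12(x_j-x_i)$, $\omega_1=\omega(y)+1$ and
\[\Lambda_l(u)=C\sup_{s\ge0}\,(\omega(y-s)+1/t)^{l+1}\exp\big(\vartheta(y-s)-\omega(y-s)(u-c_0-c_1s)+\omega_1(\omega_1+c_1)s\big).\]
Taking $s=0$ shows that $|\p_u^lA^0(u,z)|\le\Lambda_l(u)e^{\omega(y)(z-c_0)}$. If $b\le c_0+c_1s$ and $\mu\in\{1,-\omega_1\}$, then $\omega(y-s)(b-c_0-c_1s)\le\mu(b-c_0-c_1s)$, and so
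\[|\p_u^lA(y-s,u-b)|\le\Lambda_l(u)\,e^{\mu(b-c_0)-\mu^2s}.\]
This applies at $(s,b)=(\tau_\pm,B(\tau_\pm))$. Optional stopping for the positive martingales $e^{\mu B(s)-\mu^2s}$ gives
\[|\p_u^lA^\pm(u,z)|\le\Lambda_l(u)\min\big(e^{z-c_0},e^{-\omega_1(z-c_0)}\big).\]
Integrating over $z$ in \eqref{eq:J}, we get $|\p_u^l\p_v^{l'}J_{ij}(u,v)|\le6\Lambda_l(u)\Lambda_{l'}(v)$.

For \eqref{eq:Ja} take $\kappa=1$ and write $(y-s)_-=y_-+\sigma$. Then $s\le\sigma+|y|$, and $s=\sigma$ if $y\le0$. The term $4y_-^2s/t^2$ in $\omega_1^2s$ is cancelled by the term linear in $\sigma$ in $-\frac43(y_-+\sigma)^3/t^2$. So for $u\ge r_0$ the logarithm of the expression under the supremum is at most
\[-u-\tfrac43(y_-^3+\sigma^3)/t^2+C(1+\sigma^2)/t .\]
Maximizing over $\sigma\geq0$ gives $\Lambda_l(u)\le\exp(C/t-\frac43y_-^3/t^2-u)$, and \eqref{eq:Ja} follows.

For \eqref{eq:Jb} we have $y=0$. Take $\kappa=t^{-1/3}$ and $s=t^{2/3}\sigma$. For $u\ge c_0$ the exponent is at most $C(1+\sigma^2)-\frac43\sigma^3-t^{-1/3}(u-c_0)$, and the prefactor is at most $(C(1+\sigma)/t)^{l+1}$. Maximizing over $\sigma$ gives \eqref{eq:Jb}.
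\end{proof}

\end{document}
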